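# Nonparametric Interactive Fixed Effects Models with One More Period than Factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies short panels in which each period's outcome is a noisy measurement of a linear index of $R$ unobserved individual characteristics. The distribution of the outcome given its index is unknown, and it may be nonlinear and nonclassical. Existing identification results for such models need at least $2R+1$ periods. We show that $R+1$ periods are enough when $R\ge 2$, and that $R$ periods are not. The result requires each measurement to be mildly ill-posed and the latent density to satisfy a nonseparability condition, which we prove is generic. No instrument or repeated measurement is used. As a consequence, a regression with two or more regressors is generically identified without side information, even when every regressor has nonclassical measurement error.

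## 1 Introduction

A standard way to learn about unobserved heterogeneity is to observe the same individuals several times. When the heterogeneity has several dimensions, the usual model has interactive fixed effects. A nonparametric version, due to Freyberger (2018), is

$$Y_t=g_t(\lambda'F_t+U_t),\qquad t=1,\dots,T. \tag{1}$$

Here $\lambda\in\mathbb R^R$ collects individual characteristics and $F_t$ gives their returns in period $t$. The function $g_t$ is unknown and monotone, and the errors $U_t$ are independent with unknown distributions. We study a larger model, in which $Y_t$ given $\lambda$ has an unknown distribution that depends on $\lambda'F_t$.

Identification arguments for these models divide the outcomes into three groups, two of which must each be complete for $\lambda$. This takes $2R+1$ periods. For example, an individual effect together with one interactive effect calls for five periods. To our knowledge, it has been open whether so many are needed.

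This paper shows that they are not. For $R\ge2$, generic models are identified with $R+1$ periods, which is the smallest possible number. The example above then needs three periods.

The argument is a form of quasi-differencing. With $R+1$ periods, some linear combination of the indices is constant. In a linear model, the same combination of the outcomes removes $\lambda$. In our model it does not, but a sum of linear *operators*, one for each period, does. These operators solve a linear equation that involves only the distribution of the data. We prove that the equation has essentially one solution, and that its eigenfunctionals are the unknown conditional distributions.

The main result has two costs. It excludes very smooth errors, such as normal errors, and it excludes an exceptional set of latent densities. We show that some exclusion of the second kind is unavoidable. For model (1), a separate argument covers normal errors when $\lambda$ has heavy tails.

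Section 2 proves the main result. Section 3 shows what fails with fewer periods or separable heterogeneity. Section 4 treats longer panels, errors in variables, and normal errors. Two proofs are in the Appendix.

**Related Literature.** The closest work is Freyberger (2018). It builds on the operator diagonalization of Hu and Schennach (2008), as do Cunha, Heckman and Schennach (2010) and Zheng et al. (2025). Hu (2025) replaces completeness by Kruskal-type rank conditions, which need at least $2R+2$ scalar measurements, and poses the extension of Kruskal's theorem to continuous variables as an open question. Our assumptions and those of these papers are not nested. We ask for more smoothness and for a stronger form of completeness, and we use about half as many measurements.

Fewer measurements are known to suffice when errors are additive and independent of the latent variables. See Reiersøl (1950), Schennach and Hu (2013), Ben-Moshe (2021), and Gassiat, Le Corff and Lehéricy (2022). Lyu and Fu (2022) allow unknown links but no noise.

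We use several existing ideas. Quasi-differencing is from Holtz-Eakin, Newey and Rosen (1988) and Ahn, Lee and Schmidt (2013). Recovering conditional distributions as eigenfunctions is from Hu and Schennach (2008). For finite arrays, solutions of our operator equation are called derivations. Brooksbank, Kassabov and Wilson (2024) use them to detect hidden sparsity patterns, and Conner et al. (2021) study them for tight tensors. Our contribution is the uniqueness theorem for continuous latent variables and its consequences for identification.

## 2 Identification

### 2.1 Notation and Objects of Interest

The researcher knows the distribution of $Y=(Y_1,\dots,Y_T)\in\mathbb R^T$. Covariates can be conditioned on, and we suppress them. Let $\mathcal S$ be the Schwartz space of real smooth functions on $\mathbb R$ whose derivatives of all orders decay faster than every power. Write $M_f$ for multiplication by $f$, and $e_t$ for the $t$-th unit vector.

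**Assumption 1 (Model).** *Given $\lambda\in\mathbb R^R$, the outcomes are independent, and $Y_t$ has distribution $K_t(\cdot\mid S_t)$, where $S_t=\theta_t+\lambda'F_t$.*

Define the conditional expectation operator $A_t\psi(s)=\int\psi(y)\,K_t(dy\mid s)$.

**Assumption 2 (Mild Ill-Posedness).** *Each $A_t$ maps $\mathcal S$ bijectively onto $\mathcal S$.*

Assumption 2 says that every Schwartz function of the index has exactly one unbiased estimator that is a Schwartz function of the outcome. Because $A_t$ is continuous in the supremum norm, the closed graph and open mapping theorems make $A_t$ and $A_t^{-1}$ continuous on $\mathcal S$.

Call a diffeomorphism of $\mathbb R$ *tempered* if it, its inverse, and all their derivatives grow at most polynomially. The following kernels satisfy Assumption 2.

First, take model (1) with $g_t$ tempered. Let $U_t$ have all moments and satisfy $|\mathbb Ee^{i\xi U_t}|\ge c(1+|\xi|)^{-k}$ for some $c,k>0$, a version of the ordinary smoothness of Fan (1991). Composition with $g_t$ and multiplication by the characteristic function are both automorphisms of the Schwartz space, so the assumption holds. This covers Laplace and gamma errors, and centered normal errors with any positive amount of centered Laplace contamination.

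Second, let the index be reported correctly with probability $1-\epsilon(s)$, and otherwise be replaced by a draw from a kernel $N(\cdot\mid s)$. Suppose $\epsilon\in\mathcal S$ and $0\le\epsilon<1/2$. Suppose also that $N\psi$ is smooth, with polynomially bounded derivatives, for every bounded $\psi$. The equation $A_t\psi=\varphi$ reads $\psi=(\varphi-\epsilon N\psi)/(1-\epsilon)$. This is a contraction in the supremum norm, and its fixed point lies in $\mathcal S$.

Third, compositions of such kernels satisfy the assumption. Thus the whole shape of the error distribution can depend on the index.

A *structure* consists of kernels $K_1,\dots,K_T$ and a distribution for $S=(S_1,\dots,S_T)$ that is concentrated on an affine subspace of dimension at most $R$. It is *admissible* if it satisfies Assumptions 1 and 2. Two structures *differ only in units* if there are constants $\alpha_t\ne0$ and $\beta_t$ such that

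$$K_t(\cdot\mid s)=\tilde K_t(\cdot\mid\alpha_ts+\beta_t)\ \text{ for all }s,t,\qquad \tilde S\overset{d}{=}(\alpha_tS_t+\beta_t)_{t\le T}. \tag{2}$$

The data cannot distinguish such structures, so the goal is identification up to units. The remaining assumptions apply only to the true structure.

**Assumption 3 (Factors and Loadings).** *$T=R+1\ge3$. Any $R$ of the vectors $F_1,\dots,F_T$ are linearly independent, and $\lambda$ has a strictly positive $C^\infty$ density.*

Under Assumption 3, $\sum_ta_tF_t=0$ for some $a$ with no zero entry. We change units by replacing $S_t$ with $a_t(S_t-\theta_t)$. Writing $\sigma(y)=\sum_ty_t$, the vector $S$ then lies in

$$H=\{s\in\mathbb R^T:\sigma(s)=0\}.$$

It has a smooth positive density $p$ on $H$. The dominating measure is Lebesgue measure in any $R$ of the coordinates, and it does not depend on which are chosen.

We can now remove $\lambda$. Let $C_t=A_t^{-1}M_sA_t$, so that $(C_t\psi)(Y_t)$ is an unbiased estimator of $S_t\,\mathbb E[\psi(Y_t)\mid S_t]$. Conditional independence gives

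$$\sum_{t=1}^T\mathbb E\Big[(C_t\psi_t)(Y_t)\prod_{r\ne t}\psi_r(Y_r)\Big]=0\qquad\text{for all }\psi_1,\dots,\psi_T\in\mathcal S, \tag{3}$$

because the left side equals $\mathbb E[\sigma(S)\prod_tA_t\psi_t(S_t)]$. Equation (3) is linear in $(C_1,\dots,C_T)$, and its coefficients are observed. What remains is to rule out other solutions.

### 2.2 Identification through Nonseparable Heterogeneity

Call a function on $H$ *additive* if it equals $\sum_tf_t(s_t)$ for smooth functions $f_t$.

**Assumption 4 (Nonseparability).**

*(i) For every $\sigma_0\ne0$ there is a nonempty finite set $E\subset\{y:\sigma(y)=\sigma_0\}$ such that the linear equations*

$$\sum_{t=1}^Tp(y-\sigma_0e_t)\,b_t(y_t)=0,\qquad y\in E,$$

*have only the zero solution. The unknowns are the numbers $b_t(x)$, for $t\le T$ and $x\in\{y_t:y\in E\}$.*

*(ii) There is no nonzero $(c,d)\in\mathbb R\times H$ for which $s\mapsto(cs+d)\cdot\nabla\log p(s)$ is additive.*

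Both parts require interactions in $\log p$. Both fail if $\log p$ is additive, and part (ii) fails if $p$ is normal. Such failures are exceptional. Identify $H$ with $\mathbb R^R$ through its first $R$ coordinates, and let $\phi_j$ be the normal density with mean $j$ and identity covariance.

**Proposition 1.** *There is an integer $D$, depending only on $T$, with the following property. For every smooth integrable $p_0\ge0$ and Lebesgue almost every vector $\pi$ of positive weights, the density proportional to*

$$p_\pi=p_0+\sum_{j\in\{0,\dots,D\}^R}\pi_j\phi_j$$

*satisfies Assumption 4.*

The proof is in the Appendix. Taking $p_0=0$ gives a family of normal mixtures in which almost every member qualifies. Taking $\pi$ small shows that almost every small contamination of any smooth density qualifies.

Our main result is the following.

**Theorem 1.** *Suppose Assumptions 1–4 hold.*

*(a) Continuous linear operators $C_1,\dots,C_T$ on $\mathcal S$ solve (3) if and only if $C_t=A_t^{-1}M_{cs+d_t}A_t$ for all $t$, for some $(c,d)\in\mathbb R\times H$.*

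*(b) Every admissible structure with the same distribution of $Y$ differs from the true structure only in units.*

The competing structure in (b) can have any factors and any distribution of loadings.

The proof uses four standard facts about generalized functions (Hörmander 1990, Chapters 2, 5 and 6):

- A continuous operator on $\mathcal S$ has a Schwartz kernel.
- Products of one-variable test functions span a dense subspace of $C_c^\infty(\mathbb R^T)$.
- The pullback of a generalized function by a surjective linear map vanishes on an open set exactly when the original vanishes on the image of that set.
- A generalized function supported at a point is a finite combination of derivatives at that point.

*Proof of (a).* Sufficiency is the calculation that gave (3). For necessity, set $B_t=A_tC_tA_t^{-1}$. Then (3) becomes

$$\sum_t\int_Hp(s)\,(B_t\chi_t)(s_t)\prod_{r\ne t}\chi_r(s_r)\,ds=0\qquad\text{for all }\chi_1,\dots,\chi_T\in\mathcal S. \tag{4}$$

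We show that $B_t=M_{cs+d_t}$.

*Step 1: an equation for the kernels.* Let $k_t(x,u)$ be the Schwartz kernel of $B_t$, so that $B_t\chi(x)=\int k_t(x,u)\chi(u)\,du$ in the generalized sense. Put $b_t(u,\sigma)=k_t(u-\sigma,u)$ and $P_t(y)=p(y-\sigma(y)e_t)$. Each $P_t$ is smooth and positive on $\mathbb R^T$.

Take compactly supported $\chi_1,\dots,\chi_T$. In term $t$ of (4), set $y_t=u$ and $y_r=s_r$ for $r\ne t$. Then $s=y-\sigma(y)e_t$, and the term equals

$$\int P_t(y)\,b_t(y_t,\sigma(y))\prod_r\chi_r(y_r)\,dy .$$

For a generalized function $k_t$, this identity is the definition of the pullback by integration along fibers. By density of the products,

$$\sum_tP_t(y)\,b_t(y_t,\sigma(y))=0\qquad\text{on }\mathbb R^T. \tag{5}$$

*Step 2: the kernels vanish off the diagonal.* Fix $\sigma_0\ne0$ and take $E$ from Assumption 4(i). Translating (5) by each $y\in E$ gives equations in the variable $z\in\mathbb R^T$:

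$$\sum_tP_t(y+z)\,b_t(y_t+z_t,\sigma_0+\sigma(z))=0,\qquad y\in E.$$

This is a finite linear system in the generalized functions $z\mapsto b_t(x+z_t,\sigma_0+\sigma(z))$, indexed by $(t,x)$. Its coefficient matrix is smooth in $z$ and has full column rank at $z=0$. It therefore has a smooth left inverse near zero, and all the unknowns vanish there.

Fix $y^0\in E$. We have found $\rho>0$ and $0<\eta\le\rho/2$ such that, for every $t$,

$$b_t=0\quad\text{on }\{|u-y_t^0|<\rho,\ |\sigma-\sigma_0|<\eta\}. \tag{6}$$

Now consider the open set of $y$ with $|\sigma(y)-\sigma_0|<\eta$ and $|y_r-y_r^0|<\rho$ for all $r\ne t$. On this set, every term of (5) except term $t$ vanishes. Since $P_t>0$, the function $b_t(y_t,\sigma(y))$ vanishes there too. The image of the set under $y\mapsto(y_t,\sigma(y))$ contains

$$\{|u-y_t^0|<(T-1)\rho-\eta,\ |\sigma-\sigma_0|<\eta\}.$$

As $T\ge3$, statement (6) holds with $3\rho/2$ in place of $\rho$. Iterating gives $b_t=0$ on the whole strip $|\sigma-\sigma_0|<\eta$. Since $\sigma_0\neq 0$ was arbitrary, $k_t$ is supported on the diagonal.

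*Step 3: the operators are differential operators.* By Step 2, the functional $\chi\mapsto B_t\chi(x)$ is supported at $x$. Continuity of $B_t$ bounds its order uniformly in $x$. Hence

$$B_t\chi=\sum_{j=0}^{k}a_{t,j}\,\chi^{(j)}$$

for some finite $k$. Applying $B_t$ to cutoffs of $1,x,\dots,x^k$ in turn shows that the coefficients are smooth. If they all vanish, we are done. Otherwise, choose $k$ so that $a_{t,k}\not\equiv0$ for some $t$. By density, (4) extends to

$$\int_Hp(s)\sum_{t,j}a_{t,j}(s_t)\,\partial_t^j\Phi(s)\,ds=0\qquad\text{for all }\Phi\in C_c^\infty(\mathbb R^T). \tag{7}$$

*Step 4: the order is zero.* Take $\Phi=\sigma^k\chi$ in (7), with $\chi\in C_c^\infty(\mathbb R^T)$. On $H$, we have $\partial_t^j\Phi=0$ for $j<k$ and $\partial_t^k\Phi=k!\,\chi$. Therefore $\sum_ta_{t,k}(s_t)=0$ on $H$.

Differentiating along $e_r-e_t$ gives $a_{r,k}'(s_r)=a_{t,k}'(s_t)$. Since $T\ge3$, the coordinates $s_r$ and $s_t$ vary freely on $H$. It follows that

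$$a_{t,k}(s_t)=cs_t+d_t$$

for a nonzero $(c,d)\in\mathbb R\times H$.

Suppose $k\ge1$, and take $\Phi=\sigma^{k-1}\chi$. On $H$, we have $\partial_t^k\Phi=k!\,\partial_t\chi$ and $\partial_t^{k-1}\Phi=(k-1)!\,\chi$, and lower derivatives vanish. So (7) gives

$$\int_Hp\,\Big[k\,(cs+d)\cdot\nabla\chi+\chi\sum_ta_{t,k-1}(s_t)\Big]\,ds=0 .$$

The vector field $cs+d$ is tangent to $H$, with divergence $cR$. Integration by parts yields

$$(cs+d)\cdot\nabla\log p=\frac1k\sum_ta_{t,k-1}(s_t)-cR .$$

The right side is additive, which contradicts Assumption 4(ii). Hence $k=0$ and $B_t=M_{cs+d_t}$. ∎

*Proof of (b).* Mark the competing structure with tildes. Its indices lie in a hyperplane. So there are affine functions $\ell_t$ of one variable, not all constant, with $\sum_t\ell_t(\tilde S_t)=0$ almost surely. The operators $C_t=\tilde A_t^{-1}M_{\ell_t}\tilde A_t$ solve (3). By part (a),

$$\tilde A_t^{-1}M_{\ell_t}\tilde A_t=C_t=A_t^{-1}M_{cs+d_t}A_t .$$

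An operator of either form is a multiple of the identity exactly when its affine function is constant. Some $\ell_t$ is nonconstant, so $c\ne0$. In turn, every $\ell_t$ is nonconstant.

Fix $t$ and $s$, and define $x=\alpha_ts+\beta_t$ by $\ell_t(x)=cs+d_t$. The functional $L\psi=A_t\psi(s)$ satisfies $L(C_t\psi)=\ell_t(x)L\psi$. Thus $L\tilde A_t^{-1}$ annihilates $(\ell_t-\ell_t(x))\varphi$ for every $\varphi\in\mathcal S$. Every Schwartz function that vanishes at $x$ has this form, so $L\tilde A_t^{-1}$ is a multiple of evaluation at $x$.

Consequently $K_t(\cdot\mid s)$ is a multiple of $\tilde K_t(\cdot\mid x)$. Both are probability measures, so they are equal. Finally, for $\varphi_t\in\mathcal S$ and $\psi_t=\tilde A_t^{-1}\varphi_t$,

$$\mathbb E\prod_t\varphi_t(\tilde S_t)=\mathbb E\prod_t\psi_t(Y_t)=\mathbb E\prod_t\varphi_t(\alpha_tS_t+\beta_t).$$

This proves (2). ∎

**Remark 1.** The proof is constructive. Choose any solution of (3) whose components are not all multiples of the identity. For each real $x$, there is exactly one probability measure $L$ with $L(C_t\psi)=xL\psi$ for all $\psi\in\mathcal S$. Up to units, that measure is $K_t(\cdot\mid x)$.

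**Example 1.** Suppose both structures have the form (1), and put $h_t=\tilde g_t^{-1}\circ g_t$. By (2), $h_t(s+U_t)$ has the distribution of $\alpha_ts+\beta_t+\tilde U_t$ for every $s$. Comparing a fixed quantile as $s$ varies shows that $h_t$ is affine. So the links, the error distributions and the joint distribution of the indices are all identified up to location and scale. For $Y_t=g_t(\lambda_1+\lambda_2f_t+U_t)$ with distinct $f_t$, this takes three periods.

## 3 Consequences of Fewer Periods or Separable Heterogeneity

**Fewer periods.** Suppose $T\le R$. Set $\tilde S=Y$, and let $\tilde K_t(\cdot\mid s)$ be the point mass at $s$. This structure is admissible and reproduces the data. Every model with noise is then observationally equivalent to one without noise. Hence $R+1$ periods cannot be improved.

**Separable heterogeneity.** Assumption 4 cannot simply be deleted. Let $w(y)=1/(1+y^2)$, let $n$ be the standard Laplace density, and let $Y$ have density proportional to

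$$n(y_1+\dots+y_T)\prod_tw(y_t).$$

Choose any period $\tau$. Put $S_t=Y_t$ for $t\ne\tau$, and $S_\tau=-\sum_{t\ne\tau}Y_t$. Given $S$, the outcome $Y_\tau$ has density $w(y)n(y-S_\tau)/v(S_\tau)$, where $v=n*w$. Thus

$$A_\tau\psi=\frac{n*(w\psi)}{v}.$$

The functions $w$ and $v$ have bounded derivatives of all orders and polynomially bounded reciprocals, so Assumption 2 holds. The density of $S$ is proportional to $v(s_\tau)\prod_{t\ne\tau}w(s_t)$, so Assumption 3 holds when $T\ge3$.

The $T$ resulting structures generate the same data, but they disagree about which outcome is noisy.

## 4 Extensions

### 4.1 Longer Panels

**Proposition 2.** *Let $T\ge R+1\ge3$, and suppose Assumptions 1 and 2 hold. Suppose each period belongs to a set of $R+1$ periods that satisfies Assumptions 3 and 4. Then the conclusion of Theorem 1(b) holds. Moreover, no admissible structure with fewer than $R$ factors generates the data.*

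*Proof.* Restrict both structures to each such set of periods. Theorem 1(b) gives the first part of (2) for every $t$. The last display in its proof, applied to all $T$ periods, gives the second part. The supports of $S$ and $\tilde S$ therefore span affine subspaces of the same dimension $R$. ∎

### 4.2 Nonclassical Errors in All Variables

The coordinates of $Y$ need not be time periods. Consider the regression

$$Y=\sum_{j=1}^Rm_j(X_j^*)+\varepsilon,\qquad \mathbb E[\varepsilon\mid X^*]=0,\qquad R\ge2 .$$

Each $m_j$ is an unknown tempered diffeomorphism. Linear regression with nonzero slopes is a special case. The distribution of $\varepsilon$ may depend on $X^*$ through the regression function.

We observe $Y$ and one measurement $X_j$ of each regressor, and these are independent given $X^*$. The conditional distribution of $X_j$ depends only on $X_j^*$ and has mean $X_j^*$. All $R+1$ kernels are unknown and satisfy Assumption 2. Put $S_j=m_j(X_j^*)$ and $S_{R+1}=-\sum_{j\le R}S_j$.

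**Proposition 3.** *Suppose $S$ has a smooth positive density on $H$ that satisfies Assumption 4. Then the regression function, the distribution of $X^*$, and all the error distributions are identified.*

*Proof.* Composition with $m_j^{-1}$ preserves Assumption 2, so any two such models with the same observables satisfy (2). Both index vectors lie in $H$, so the $\alpha_t$ are equal and $\sum_t\beta_t=0$.

Comparing conditional means of $Y$ gives $\alpha_{R+1}=1$ and $\beta_{R+1}=0$. Comparing conditional means of $X_j$ then gives $\tilde m_j=m_j+\beta_j$. The regression functions therefore agree, and the other claims follow from (2). ∎

### 4.3 Normal Errors

In model (1), a tail condition can replace Assumptions 2 and 4. We keep $T=R+1\ge3$ and normalize the indices to lie in $H$.

**Assumption 5 (Heavy-Tailed Loadings).** *$Y_t=g_t(S_t+U_t)$, with $g_t$ continuous and strictly monotone, and $S,U_1,\dots,U_T$ are independent. Each $U_t$ has a positive density and an everywhere finite moment generating function. The vector $S$ has a continuous positive density $p$ on $H$. For some $C,\kappa$ and all $s,v\in H$, $p(s+v)\le Ce^{\kappa|v|}p(s)$. For each $v$, $p(s+v)/p(s)\to1$ as $|s|\to\infty$.*

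Normal errors with multivariate Student loadings satisfy this assumption.

**Proposition 4.** *Suppose two models satisfy Assumption 5 and generate the same distribution of $Y$. Then there is $\alpha\ne0$ such that, up to additive constants, $\tilde g_t^{-1}(g_t(z))=\alpha z$, $\tilde U_t\overset d=\alpha U_t$, and $\tilde S\overset d=\alpha S$.*

The proof is in the Appendix. This result has no exceptional set, but it relies on the tails of the data.

## 5 Conclusion

We have shown that $R+1$ periods generically identify a model with $R\ge2$ interactive effects and unknown, mildly ill-posed measurements. No smaller number does. The conditional distributions are recovered from one linear equation in the distribution of the data.

Two questions are left open. The first is whether the result extends to general kernels that are severely ill-posed. The second is the rate at which an estimator based on (3) can converge.

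## Appendix: Additional Proofs

**Proof of Proposition 1.** Assumption 4 is unaffected by rescaling $p$, so we work with $p_\pi$. Let $J$ be the number of weights.

The span of the $\phi_j$ consists of $\phi_0$ times the polynomials in $(e^{s_1},\dots,e^{s_R})$ of degree at most $D$ in each variable. By polynomial interpolation, we can choose $D=D(T)$ with the following property. At any $2T^{T+1}$ or fewer distinct points, the values and derivatives of $p_\pi$ up to order $T+1$ can be prescribed by a choice of $\pi\in\mathbb R^J$.

Let $v_t=e_{t+1}-e_{t+2}$, with indices taken modulo $T$. This is a nonzero vector in $H$ whose $t$-th coordinate is zero.

*Part (i).* Let

$$G_1=\Big\{\sum_tn_tv_t:\ n_t\in\{0,\dots,T-1\}\Big\},$$

and let $G_2\subset H$ be an integer translate of $G_1$ that is disjoint from it. For $\sigma_0\ne0$, consider the two systems in Assumption 4(i) defined by $E_i=\sigma_0(3G_i+e_T)$. Their patterns of nonzero coefficients do not depend on $\sigma_0$.

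Each equation contains exactly $T$ unknowns. Each unknown appears in at least $T$ equations, because every point of $G_i$ is one of $T$ points of $G_i$ on a line in direction $v_t$. Any $k$ unknowns therefore appear in at least $k$ equations. By Hall's theorem, the unknowns can be matched to distinct equations. So each system has a maximal minor that is a nonzero polynomial in its coefficients, regarded as free variables.

The coefficients of the two systems are

$$p_\pi\big(\sigma_0(3n+e_T-e_t)\big),\qquad n\in G_1\cup G_2,\ t\le T.$$

These are values of $p_\pi$ at $N=2T|G_1|\le2T^{T+1}$ points. Reduction of $3n+e_T-e_t$ modulo $3$ shows that the points are distinct. The map from $(\sigma_0,\pi)\in(\mathbb R\setminus\{0\})\times\mathbb R^J$ to the coefficients in $\mathbb R^N$ is smooth, and it is affine and surjective in $\pi$. Hence it is a submersion.

The two minors involve disjoint sets of variables. Their common zero set is thus a finite union of submanifolds of codimension at least two. Its preimage has dimension at most $J-1$, and so projects to a null set of $\pi$. Outside that null set, one of the two systems has full column rank for every $\sigma_0\ne0$.

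*Part (ii).* Let $\Delta=\partial_{v_1}\cdots\partial_{v_T}$ and $m=\Delta\log p_\pi$. The operator $\Delta$ annihilates additive functions. If part (ii) fails at $(c,d)$, applying $\Delta$ gives

$$(cs+d)\cdot\nabla m+cTm=0 .$$

If $c\ne0$, then $m$ is continuous and homogeneous of degree $-T$ about $-d/c$, so $m\equiv0$. If $c=0$, then $d\cdot\nabla m\equiv0$. In either case, the gradients of $m$ do not span $H$.

Fix distinct points $s^1,\dots,s^R$. The determinant of $(\nabla m(s^1),\dots,\nabla m(s^R))$ is a rational function of $\pi$. We can make $p_\pi$ positive at these points and prescribe the derivatives of $\log p_\pi$ there. The operators $\partial_1\Delta,\dots,\partial_R\Delta$ are linearly independent, so the $R$ gradients can be prescribed as well. The determinant is therefore not identically zero, and it is nonzero for almost every $\pi$. ∎

**Proof of Proposition 4.** Put $Z=S+U$ and $W=\sum_tU_t$. Both $g_t(\mathbb R)$ and $\tilde g_t(\mathbb R)$ equal the interior of the support of $Y_t$. So $h_t=\tilde g_t^{-1}\circ g_t$ is a homeomorphism of $\mathbb R$, and $\tilde Z\overset d=(h_t(Z_t))_t$.

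Fix $t$, and write $p$ in the coordinates $s_{-t}$. Given $Z_{-t}=z$, the distribution of $U$ has density proportional to $p(z-u_{-t})/p(z)$ with respect to its unconditional distribution. By dominated convergence, it is continuous in $z$ in total variation, and it tends to the unconditional distribution as $|z|\to\infty$. The same holds in the second model. By continuity, the conditional distributions of the two models correspond under $h$ at every $z$. Note also that

$$Z_t=W-\sum_{r\ne t}Z_r .$$

Fix $x\in\mathbb R$. Since $R\ge2$, there is a sequence $z^n\in\mathbb R^R$ with $|z^n|\to\infty$ and $\sum_{r\ne t}z_r^n=-x$. Put $\gamma_n=\sum_{r\ne t}h_r(z_r^n)$.

In the first model, the conditional distribution of $h_t(Z_t)$ tends to that of $h_t(W+x)$. The vectors $(h_r(z_r^n))_{r\ne t}$ also tend to infinity. So in the second model, the conditional distribution of $h_t(Z_t)+\gamma_n$ tends to that of $\tilde W$. Thus $\gamma_n$ is bounded, and a limit point $\gamma(x)$ satisfies

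$$h_t(W+x)+\gamma(x)\overset d=\tilde W .$$

The variable $W$ has a positive density. Comparing quantiles gives $h_t(w+x)+\gamma(x)=h_t(w)+\gamma(0)$ for all $w$ and $x$. Hence $h_t$ is affine. Boundedness of $\gamma_n$ along $z^n=n(e_r-e_{r'})$ shows that $h_r$ and $h_{r'}$ have the same slope whenever $r,r'\ne t$. Since $t$ is arbitrary and $T\ge3$, all the $h_t$ have a common slope $\alpha$.

The last step follows Kotlarski (1967). Rescale so that $\alpha=1$. Let $\delta_t$ be the logarithm, near zero, of the ratio of the characteristic functions of $\tilde U_t$ and $U_t$.

The characteristic functions of $S$ and $\tilde S$ are constant along $(1,\dots,1)$, and $\tilde Z$ is distributed as a translate of $Z$. Differentiating in that direction shows that $\sum_t\delta_t'(\xi_t)$ is constant near zero. So each $\delta_t$ is linear.

The characteristic functions of the errors are entire, so $\tilde U_t$ is distributed as a translate of $U_t$. Their zeros are isolated, so dividing by them shows that $\tilde S$ is distributed as a translate of $S$. ∎
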